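\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\pr}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Q}{\mathsf Q}
\newcommand{\D}{\mathsf D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{An inverse boundary value problem for the porous medium equation with bounded measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
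\maketitle

\begin{abstract}
We study the recovery of the coefficients of the porous medium equation
\[
\epsilon(x)\pr_t u^m-\nabla\cdot(\gamma(x)\nabla u)=0,\qquad 0<m<1,
\]
in a bounded Lipschitz domain of $\R^n$, $n\ge2$. We prove that lateral Cauchy data determine scalar coefficients $\epsilon$ and $\gamma$ that are only measurable and bounded between positive constants. Measurements on any open part of the boundary suffice when the rest is impermeable. In dimension three, uniqueness at this regularity fails for the stationary equation, which is the equation of Calder\'on's problem. For matrix-valued $\gamma$ with continuous conformal class we obtain uniqueness up to a change of variables. The proof uses neither complex geometrical optics solutions nor unique continuation for the equation. The degeneracy at $u=0$ forces the reachable states to span an algebra, so the data determine a quotient of the medium. A volume inequality then shows that this quotient is the medium itself.
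\end{abstract}

\section{Introduction}

Fix a bounded connected open set $\Omega\subset\R^n$, $n\ge2$, with Lipschitz boundary, a nonempty relatively open set $\Gamma\subset\pr\Omega$, a time $T>0$, and an exponent $0<m<1$. We are concerned with nonnegative solutions of
\begin{equation}\label{eq:pme}
\left\{
\begin{aligned}
\epsilon(x)\pr_t u^m-\nabla\cdot(\gamma(x)\nabla u)&=0&&\text{in }Q_T:=(0,T)\times\Omega,\\
\nu\cdot\gamma\nabla u&=0&&\text{on }(0,T)\times(\pr\Omega\setminus\Gamma),\\
u(0,\cdot)&=0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The choice $\Gamma=\pr\Omega$ is allowed and corresponds to full data. By a \emph{medium} we mean a measurable function $\epsilon$ and a measurable symmetric matrix field $\gamma$ such that, for some $C\ge1$,
\begin{equation}\label{eq:bounds}
C^{-1}\le\epsilon\le C,\qquad C^{-1}I\le\gamma\le CI\qquad\text{in }\Omega.
\end{equation}
The medium is \emph{scalar} if $\gamma(x)$ is a multiple of the identity for every $x$.

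Written for the density $\rho=u^m$, equation \eqref{eq:pme} is the porous medium equation with exponent $1/m>1$, porosity $\epsilon$ and permeability $\gamma$; see \cite{Vaz}. It is the slow diffusion case with $p=2$ of the doubly nonlinear family
\begin{equation}\label{eq:dn}
\epsilon\,\pr_t u^m-\nabla\cdot\bigl(\gamma|\nabla u|^{p-2}\nabla u\bigr)=0.
\end{equation}
The class \eqref{eq:bounds} is the natural one, since the forward theory needs nothing more and real porous media are discontinuous. The measurements are the \emph{lateral Cauchy data}
\[
\mathcal C^{\Gamma}_{\epsilon,\gamma}=\bigl\{(u,\ \nu\cdot\gamma\nabla u)|_{(0,T)\times\Gamma}:\ u\text{ is a weak solution of \eqref{eq:pme}}\bigr\},
\]
which are made precise in Definition~\ref{def:weak}.

The closest earlier results concern smooth scalar coefficients. For the porous medium equation, uniqueness is due to C\^arstea, Ghosh and Nakamura \cite{CGN}, and to C\^arstea, Ghosh and Uhlmann \cite{CGU}. For \eqref{eq:dn} with $p\ne2$ and $m>p-1$, C\^arstea and Ghosh \cite{CG} proved uniqueness in simply connected planar domains, and in higher dimensions when $\gamma$ is invariant in one direction. In all these works $\gamma$ is obtained from the stationary equation. For $p\neq2$ this means the weighted $p$-Laplace equation, for which uniqueness is known for smooth weights \cite{CF,QXZZ}. For $p=2$ it means Calder\'on's problem, which is solved for bounded measurable conductivities in the plane \cite{AP}. When $n\ge3$, the positive results on Calder\'on's problem need some regularity \cite{SU,Hab,CR}; the recent preprint \cite{Liu} reaches $C^{0,\alpha}$ with $\alpha\approx0.815$ in dimension three. For bounded measurable conductivities in dimension three there is a counterexample \cite{OAI1}, so no reduction to the stationary equation can cover the class \eqref{eq:bounds}. The anisotropic Calder\'on problem has recently been solved for smooth coefficients \cite{OAI2}. The known methods for the linear heat equation \cite{CK,KKLM} also rely on regularity of the coefficients.

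Our first main result removes every regularity assumption, in every dimension.

\begin{thm}\label{thm:scalar}
Let $(\epsilon_1,\gamma_1)$ and $(\epsilon_2,\gamma_2)$ be scalar media. If $\mathcal C^\Gamma_{\epsilon_1,\gamma_1}=\mathcal C^\Gamma_{\epsilon_2,\gamma_2}$, then
\[
\epsilon_1=\epsilon_2,\qquad\gamma_1=\gamma_2\qquad\text{a.e. in }\Omega.
\]
\end{thm}

In particular, the two conductivities of \cite{OAI1}, which have the same Dirichlet-to-Neumann map, are told apart by porous medium flow, whatever the porosities. Theorem~\ref{thm:scalar} follows from a result for anisotropic media, in which the usual invariance under changes of variables is the only ambiguity.

\begin{thm}\label{thm:aniso}
Let $(\epsilon_j,\gamma_j)$, $j=1,2$, be media such that $\gamma_j/(\det\gamma_j)^{1/n}$ is continuous on $\overline\Omega$. If $\mathcal C^\Gamma_{\epsilon_1,\gamma_1}=\mathcal C^\Gamma_{\epsilon_2,\gamma_2}$, then there is a bi-Lipschitz homeomorphism $\Phi$ of $\overline\Omega$, equal to the identity on $\Gamma$, such that
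\begin{equation}\label{eq:gauge}
\epsilon_2\circ\Phi=\frac{\epsilon_1}{|\det D\Phi|},\qquad
\gamma_2\circ\Phi=\frac{D\Phi\,\gamma_1\,D\Phi^{T}}{|\det D\Phi|}\qquad\text{a.e. in }\Omega.
\end{equation}
\end{thm}

Both theorems rest on an exact description of the information contained in the data. A \emph{factor} of a medium is a $\sigma$-algebra on $\Omega$ that is preserved by the Green operator and makes all stationary solutions measurable (Definition~\ref{def:factor}). It may be thought of as a quotient of the medium that leaves $\Gamma$ intact.

\begin{thm}\label{thm:factor}
Two arbitrary media have the same lateral Cauchy data if and only if they have isomorphic factors.
\end{thm}

The proof of Theorem~\ref{thm:factor} exploits the degeneracy at $u=0$. By scaling, a very small copy of any reachable state can be prepared first and then overrun by a flow of unit size. Hence the linearization of that flow preserves the whole linear span of the reachable states, and not just a tangent space. If the flow is increasing in time, a backward uniqueness argument shows that the span is preserved by the linearized operator at each late time. Comparing these operators shows that the span is an algebra. To deduce Theorem~\ref{thm:aniso} we prove that the media considered there have no proper factors. Sending each point to the barycenter of its equivalence class would strictly decrease volume, and degree theory forbids this.

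That a nonlinearity can help in an inverse problem is a familiar theme \cite{Is,KLU}. We use the $H^{-1}$ formulation of Brezis \cite{Br1} and the logarithmic convexity method for backward uniqueness \cite{BT}. The identification of a space through functions on it is in the spirit of \cite{Bel,LLS,Ar}. Factors are a version of the Markov functions of \cite{RP}. Their triviality is analogous to Newman's theorem on periodic transformations \cite{New}, and our volume argument is modeled on the proof of Besicovitch's inequality \cite{Bes}.

The method uses both $p=2$ and $m<1$, so our range of exponents is disjoint from that of \cite{CG}. We also leave open whether a medium with a merely measurable conformal class can have a proper factor.

Section~\ref{sec:setting} sets up the forward problem and defines factors. Section~\ref{sec:linear} treats a degenerate linear problem, which is used in Section~\ref{sec:reduction} to prove Theorem~\ref{thm:factor}. Section~\ref{sec:rigidity} rules out proper factors, and Section~\ref{sec:inverse} contains the proofs of Theorems~\ref{thm:aniso} and~\ref{thm:scalar}.

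\section{The parabolic setting and lateral Cauchy data}\label{sec:setting}

Fix a medium. We write $M=1/m>1$, $\mathrm d\mu=\epsilon\dd x$ and $L^2=L^2(\Omega,\mu)$.

\begin{dfn}\label{def:weak}
A nonnegative $u\in L^\infty(Q_T)\cap L^2(0,T;H^1(\Omega))$ is a weak solution of \eqref{eq:pme} with flux $j\in L^2((0,T)\times\Gamma)$ if
\[
\int_{Q_T}\bigl(\gamma\nabla u\cdot\nabla\varphi-\epsilon u^m\pr_t\varphi\bigr)\dd x\dd t=\int_0^T\!\!\int_\Gamma j\varphi\dd S\dd t
\]
for every $\varphi\in C^\infty(\overline{Q_T})$ with $\varphi(T,\cdot)=0$. The set $\mathcal C^\Gamma_{\epsilon,\gamma}$ consists of the resulting pairs $(u|_{(0,T)\times\Gamma},j)$.
\end{dfn}

Let $\cV$ be $H^1(\Omega)$ with the inner product
\[
\cE(v,w)=\cE_0(v,w)+\int_\Gamma vw\dd S,\qquad \cE_0(v,w)=\int_\Omega\gamma\nabla v\cdot\nabla w\dd x.
\]
Let $\cH=\cV^*$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Functions $\sigma\in L^2$ and $q\in L^2(\Gamma)$ are regarded as the functionals $v\mapsto\int\sigma v\dd\mu$ and $v\mapsto\int_\Gamma qv\dd S$. Let $\cL:\cV\to\cH$ be the Riesz isomorphism and $G=\cL^{-1}$ the Green operator. Then
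\begin{equation}\label{eq:L}
(\cL v,\psi)=\int v\psi\dd\mu,\qquad v\in\cV,\ \psi\in L^2,
\end{equation}
so $\cL$ is a positive self-adjoint operator in $\cH$ with domain $\cV$ and form domain $L^2$. By the spectral theorem, an orthogonal projection in one of the spaces $\cV\subset L^2\subset\cH$ that commutes with $G$ acts as an orthogonal projection in all three.

For $q\in L^2(\Gamma)$ put $h_q=Gq$. This is the stationary solution with Robin data $q$, and
\begin{equation}\label{eq:hq}
\cE(h_q,v)=\int_\Gamma qv\dd S,\qquad v\in\cV.
\end{equation}
The operator $G$ preserves positivity and $h_1=1$, so $\inf q\le h_q\le\sup q$. The function $G\mathbf 1_\Omega$ is bounded, by Stampacchia's truncation method.

The identity in Definition~\ref{def:weak} says that $\rho=u^m$ belongs to $H^1(0,T;\cH)$, vanishes at $t=0$, and satisfies
\begin{equation}\label{eq:abstract}
\dot\rho+\cL u=q,\qquad u=\rho^M,
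\end{equation}
with $q=j+u|_\Gamma$. We call $q$ the \emph{input}. For two solutions with the same input, \eqref{eq:L} gives
\begin{equation}\label{eq:contraction}
\frac12\frac{\mathrm d}{\mathrm dt}\|\rho-\rho'\|^2=-\int(u-u')(\rho-\rho')\dd\mu\le0.
\end{equation}
Thus a solution is determined by its input and its initial value. Equation \eqref{eq:abstract} is invariant under the scaling
\begin{equation}\label{eq:scaling}
\rho(t)\mapsto\delta\rho(\delta^{M-1}t),\qquad q(t)\mapsto\delta^Mq(\delta^{M-1}t),\qquad\delta>0.
\end{equation}

\begin{prop}\label{prop:forward}
Let $q:[0,\infty)\to L^\infty(\Gamma)$ be a nonnegative step function with finitely many steps, and let $0\le\rho_0\in L^\infty(\Omega)$. Then \eqref{eq:abstract} has a bounded nonnegative solution with $\rho(0)=\rho_0$, such that $\rho\in H^1(0,T';\cH)$ and $u\in L^2(0,T';\cV)$ for all $T'<\infty$. The solution is a nondecreasing function of $(\rho_0,q)$.
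\end{prop}

\begin{proof}
This is the argument of \cite{Br1}. Take an odd, strictly increasing $\phi\in C^1(\R)$ which equals $r^M$ on a large interval $[0,R]$ and is affine for large $r$. Put $\mathcal F(\rho)=\int_\Omega\int_0^\rho\phi(r)\dd r\dd\mu$ for $\rho\in L^2$, and $\mathcal F=\infty$ on the rest of $\cH$. This functional is convex and lower semicontinuous, and $\xi\in\pr\mathcal F(\rho)$ if and only if $G\xi=\phi(\rho)$. By \cite[Theorem 3.6]{Br2}, for any $q\in L^2(0,T';\cH)$ the equation $\dot\rho+\cL\phi(\rho)=q$ has a solution in $H^1(0,T';\cH)$ starting from $\rho_0$.

On an interval where $q$ is constant, the solution is the limit of the scheme $\rho_k+\tau\cL\phi(\rho_k)=\rho_{k-1}+\tau q$; see \cite[Chapter IV]{Br2}. Test the difference of two such equations with $\min\{1,(\phi(\rho_k)-\phi(\rho_k'))_+/\eta\}$ and let $\eta\to0$. This shows that the scheme preserves order. A constant $c$ is a solution with input $\phi(c)$. Hence $0\le\rho\le R$ if $R$ is large enough, and then $\phi(\rho)=\rho^M$.
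\end{proof}

We call an input \emph{admissible} if it is as in Proposition~\ref{prop:forward}, nondecreasing in $t$, and bounded below by a positive constant. A \emph{state} is a value $\rho(t)$, $t\ge0$, of a solution with an admissible input and $\rho(0)=0$.

\begin{lem}\label{lem:monotone}
Let $q$ be admissible and $\rho(0)=0$. Then $t\mapsto\rho(t)$ is nondecreasing and continuous in $L^2$, and
\begin{equation}\label{eq:integrated}
G\rho(t)=\int_0^t\bigl(h_{q(\tau)}-u(\tau)\bigr)\dd\tau.
\end{equation}
If $q$ does not depend on time, then $h_q-C/t\le u(t)\le h_q$.
\end{lem}

\begin{proof}
Comparison of $\rho(\cdot+s)$ with $\rho$ gives monotonicity. Together with boundedness and continuity in $\cH$, this gives continuity in $L^2$. Integrating \eqref{eq:abstract} gives \eqref{eq:integrated}. For constant $q$, the function $h_q^m$ is a solution, so $u\le h_q$. Finally $u(t)\ge t^{-1}\int_0^tu=h_q-G\rho(t)/t$, and $G\rho(t)\le CG\mathbf 1_\Omega$.
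\end{proof}

\begin{dfn}\label{def:factor}
A \emph{factor} of the medium is a $\sigma$-algebra $\cA$ of measurable subsets of $\Omega$, containing the null sets, such that $L^2(\cA)$ is invariant under $G$ and contains $h_q$ for all $q\in L^\infty(\Gamma)$. It is \emph{proper} if $L^2(\cA)\ne L^2$. Factors $\cA_1$ and $\cA_2$ of two media are \emph{isomorphic} if there is a unitary map $\cU:L^2(\cA_1,\mu_1)\to L^2(\cA_2,\mu_2)$ which restricts to an isomorphism of the algebras of bounded functions and satisfies
\[
\cU G_1=G_2\,\cU,\qquad \cU h_{q,1}=h_{q,2}\quad\text{for all }q\in L^\infty(\Gamma).
\]
\end{dfn}

Since it intertwines the Green operators, such a map restricts to an $\cE$-isometry of $\cV_1\cap L^2(\cA_1)$ onto $\cV_2\cap L^2(\cA_2)$. By \eqref{eq:hq} it preserves traces on $\Gamma$, and hence it preserves $\cE_0$.

\section{A degenerate linear problem}\label{sec:linear}

Let $\cK$ be a closed subspace of $\cH$ in which $\cK_2:=\cK\cap L^2$ is dense. By a \emph{coefficient} on $[t_1,t_2]$ we mean a bounded, nonnegative, nondecreasing map $b:[t_1,t_2]\to L^\infty(\Omega)$ which is either a step function or continuous in $L^2$. We want to solve, backward in time, the problem
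\begin{equation}\label{eq:formal}
y(t)\in\cK,\qquad(\dot y,\psi)=\int b\,y\,\psi\dd\mu\quad\text{for all }\psi\in\cK_2.
\end{equation}
Since $b$ may vanish on large sets, we use a relaxed formulation. Let $\cD_b$ be the closure of $\{(\psi,\sqrt b\,\psi):\psi\in L^2(t_1,t_2;\cK_2)\}$ in $L^2(t_1,t_2;\cH)\times L^2(t_1,t_2;L^2)$, where $\cK_2$ carries the norm of $L^2$. A \emph{solution} is a function $y\in H^1(t_1,t_2;\cK)$ for which there is $Y$ with $(y,Y)\in\cD_b$ and
\begin{equation}\label{eq:backward}
\int_{t_1}^{t_2}(\dot y,\psi)\dd t=\int_{t_1}^{t_2}\!\!\int Y\,\Xi\dd\mu\dd t\qquad\text{for all }(\psi,\Xi)\in\cD_b.
\end{equation}
If $b$ is bounded below by a positive constant, then $Y=\sqrt b\,y$ and this is \eqref{eq:formal}.

\begin{lem}\label{lem:backward}
For each $y_*\in\cK_2$ there is a unique solution with $y(t_2)=y_*$. It has the following properties, where $C$ depends only on an upper bound for $b$.
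\begin{enumerate}
\item $\|y(t)\|^2+2\int_t^{t_2}\|Y\|_{L^2}^2=\|y_*\|^2$, and $\int_{t_1}^{t_2}\|\dot y\|^2\le C\|y_*\|_{L^2}^2$.
\item If $y_*\ne0$, then $y(t_1)\ne0$.
\item If $b(t)\ge c>0$, then $y(t)\in\cK_2$ and
\[
c\,\|y(t)\|_{L^2}^2\le C\min\bigl\{\|y_*\|_{L^2}^2,\ \|y_*\|^2/(t_2-t)\bigr\}.
\]
\item Let $b_N\ge b/2$ be uniformly bounded coefficients converging to $b$ in measure. Then the corresponding solutions satisfy $y_N(t)\to y(t)$ in $\cH$ for every $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Testing \eqref{eq:backward} with $\mathbf 1_{(t,t_2)}(y,Y)$ gives the identity in (1), and hence uniqueness.

Suppose first that $b$ is a step function bounded below by a positive constant. The forms $k_t(\psi)=\int b(t)\psi^2\dd\mu$, $\psi\in\cK_2$, are closed and densely defined in $\cK$. On each step we solve \eqref{eq:formal} with the semigroup of the associated self-adjoint operator. Within a step,
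\[
\frac{\mathrm d}{\mathrm dt}\|y\|^2=2k_t(y),\qquad\frac{\mathrm d}{\mathrm dt}k_t(y)=2\|\dot y\|^2,\qquad k_t(y)=(\dot y,y)\le\|\dot y\|\,\|y\|.
\]
So both $k_t(y)$ and $k_t(y)/\|y\|^2$ are nondecreasing there. They can only jump upward between steps, because $b$ is nondecreasing. This gives (1), (3), and
\begin{equation}\label{eq:lower}
\|y(t_1)\|\ge\|y_*\|\exp\bigl(-C(t_2-t_1)\|y_*\|_{L^2}^2/\|y_*\|^2\bigr).
\end{equation}

Next let $b_N$ be as in (4), and suppose that solutions $(y_N,Y_N)$ satisfying (1) exist. Along a subsequence, $y_N\rightharpoonup y$ in $H^1(t_1,t_2;\cH)$ and $Y_N\rightharpoonup Y'$ in $L^2(t_1,t_2;L^2)$. Put $\vartheta_N=\sqrt{b/b_N}$ where $b>0$, and $\vartheta_N=0$ elsewhere. Then $\vartheta_N\le\sqrt2$, $\vartheta_N\to\mathbf 1_{\{b>0\}}$ in measure, and $(y_N,\vartheta_NY_N)\in\cD_b$. Therefore $(y,Y)\in\cD_b$, where $Y=\mathbf 1_{\{b>0\}}Y'$. For $\psi\in L^2(t_1,t_2;\cK_2)$ we have
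\[
\int(\dot y,\psi)\dd t=\lim_N\iint Y_N\sqrt{b_N}\,\psi\dd\mu\dd t=\iint Y\sqrt b\,\psi\dd\mu\dd t,
\]
so $y$ is a solution for $b$. By the identity in (1) and weak lower semicontinuity,
\[
\limsup_N\|y_N(t)\|^2\le\|y_*\|^2-2\int_t^{t_2}\|Y\|_{L^2}^2=\|y(t)\|^2.
\]
Hence $y_N(t)\to y(t)$ strongly. By uniqueness the whole sequence converges.

For a general coefficient, apply this to step functions $b_N\ge b+1/N$ converging to $b$ in measure. We obtain existence, and (1), (3) and \eqref{eq:lower} pass to the limit. The preceding paragraph now proves (4) in general.
\end{proof}

The map $y_*\mapsto y(t_1)$ extends to a contraction $P_\cK(t_1,t_2)$ of $\cK$. Suppose that $b$ is defined on a longer interval, that $b(t_0)\ge c>0$, and that $r\le t_0<s<t$. By (3) and uniqueness,
\begin{equation}\label{eq:semigroup}
P_\cK(r,t)=P_\cK(r,s)P_\cK(s,t).
\end{equation}
Moreover,
\begin{equation}\label{eq:injective}
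P_\cK(r,t)\text{ is injective on }\cK.
\end{equation}
Indeed, if $0\ne y\in\cK$, then $P_\cK(s,t)y$ belongs to $\cK_2$ by (3), and it tends to $y$ as $s\uparrow t$. So it is nonzero for $s$ close to $t$, and (2) and \eqref{eq:semigroup} apply.

\section{Reduction to an isomorphism of factors}\label{sec:reduction}

In the first two parts of this section we assume that two media have the same lateral Cauchy data. We regard them as a single medium on the disjoint union $X=\Omega_1\sqcup\Omega_2$ of two copies of $\Omega$, and we always apply the same input to the two copies of $\Gamma$. The spaces $\cV$, $L^2$, $\cH$ and the operators $\cL$, $G$ now denote direct sums. The results above remain valid for this joint medium.

Let $\cR\subset\cH$ be the closed linear span of its states, let $\cR_2=\cR\cap L^2$, and let $\Pi$ be the orthogonal projection of $\cH$ onto $\cR$. States are bounded functions, so $\cR_2$ is dense in $\cR$. The equality of the data enters only through the following lemma.

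\begin{lem}\label{lem:traces}
If $v=(v_1,v_2)\in G\cR$, then $v_1=v_2$ on $\Gamma$.
\end{lem}

\begin{proof}
Let $q$ be admissible, let $u=(u_1,u_2)$ be the solution with zero initial value, and let $f$ be the trace of $u_1$. The pair $(f,q-f)$ belongs to the Cauchy data of the first medium, so it is realized by a weak solution for the second. That solution has input $q$, and so it equals $u_2$. Thus $u_1=u_2$ on $\Gamma$ for $t<T$. By \eqref{eq:scaling} the same holds for all $t$.

For constant $q$, dividing \eqref{eq:integrated} by $t$ shows that $t^{-1}\int_0^tu\to h_q$ in $\cV$. So the two components of $h_q$ agree on $\Gamma$. By \eqref{eq:integrated}, the same is true of $G\rho$ for every state $\rho$. The lemma follows since $G:\cH\to\cV$ is continuous.
\end{proof}

\subsection{Linearization at the zero state}

Let $\rho$ be the solution with zero initial value and an admissible input $q$. By Lemma~\ref{lem:monotone}, $a=M\rho^{M-1}$ is a coefficient in the sense of Section~\ref{sec:linear}. Let $P_\cH$ and $P_\cR$ be its backward propagators in $\cH$ and in $\cR$.

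\begin{prop}\label{prop:invariance}
If $\rho(t_0)\ge c>0$ and $t_0<s<t$, then $P_\cH(s,t)\cR^\perp\subset\cR^\perp$.
\end{prop}

\begin{proof}
Let $\rho_0$ be any state. For $\delta>0$, let $\rho^\delta$ be the solution with input $q$ and initial value $\delta\rho_0$. By \eqref{eq:scaling}, $\delta\rho_0$ is reached from zero by an admissible input of size $O(\delta^M)$. If $\delta$ is small, this input followed by $q$ is still admissible. Therefore $\rho^\delta$ is nondecreasing in time, and each $\rho^\delta(\tau)$ is a state. In particular,
\[
\sigma^\delta(\tau):=\frac{\rho^\delta(\tau)-\rho(\tau)}{\delta}\in\cR_2,\qquad\sigma^\delta(0)=\rho_0.
\]
By \eqref{eq:contraction}, $\|\sigma^\delta(\tau)\|\le\|\rho_0\|$. By comparison, $\rho^\delta$ decreases as $\delta\downarrow0$ and stays above $\rho$. Hence $\rho^\delta\to\rho$ boundedly a.e. Subtracting the equations and using \eqref{eq:L}, we get
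\begin{equation}\label{eq:sigma}
(\dot\sigma^\delta,\psi)=-\int a^\delta\sigma^\delta\psi\dd\mu\quad(\psi\in L^2),\qquad
a^\delta=M\int_0^1\bigl((1-r)\rho+r\rho^\delta\bigr)^{M-1}\dd r.
\end{equation}
The $a^\delta$ are uniformly bounded coefficients, $a^\delta\ge a$, and $a^\delta\to a$ a.e.

Let $\cK$ be either $\cH$ or $\cR$, and let $y\in\cK_2$. Let $(y^\delta,Y^\delta)$ solve the backward problem in $\cK$ on $[0,t]$, with coefficient $a^\delta$ and final value $y$. For either choice of $\cK$ we may test \eqref{eq:backward} with $(\sigma^\delta,\sqrt{a^\delta}\sigma^\delta)$. On the other hand, \eqref{eq:sigma} and the definition of $\cD_{a^\delta}$ give
\[
\int_0^t(\dot\sigma^\delta,y^\delta)\dd\tau=-\int_0^t\!\!\int\sqrt{a^\delta}\,\sigma^\delta Y^\delta\dd\mu\dd\tau.
\]
Adding the two identities, we find that $(\sigma^\delta(t),y)=(\rho_0,y^\delta(0))$. By Lemma~\ref{lem:backward}(4),
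\begin{equation}\label{eq:duality}
\lim_{\delta\to0}(\sigma^\delta(t),y)=(\rho_0,P_\cK(0,t)y).
\end{equation}
This extends to all $y\in\cK$, because $\sigma^\delta(t)$ is bounded in $\cH$.

For $y\in\cH$ we have $(\sigma^\delta(t),y)=(\sigma^\delta(t),\Pi y)$. Apply \eqref{eq:duality} with $\cK=\cH$ on the left and $\cK=\cR$ on the right. The propagators do not depend on $\rho_0$, and the states span $\cR$. We conclude that
\[
\Pi P_\cH(0,t)=P_\cR(0,t)\Pi\qquad\text{for every }t>0.
\]
For $y\in\cR^\perp$, this identity at the times $s$ and $t$, together with \eqref{eq:semigroup}, gives
\[
P_\cR(0,s)\,\Pi P_\cH(s,t)y=\Pi P_\cH(0,t)y=P_\cR(0,t)\Pi y=0.
\]
By \eqref{eq:injective}, $\Pi P_\cH(s,t)y=0$.
\end{proof}

\subsection{The states span an algebra}

Let $\cA$ be the $\sigma$-algebra on $X$ generated by the states and the null sets.

\begin{prop}\label{prop:algebra}
The projection $\Pi$ commutes with $G$. Its restriction to $L^2$ is the conditional expectation with respect to $\cA$. Every $h_q$, $q\in L^\infty(\Gamma)$, is $\cA$-measurable.
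\end{prop}

\begin{proof}
Take first the input $q\equiv1$. By Lemma~\ref{lem:monotone}, $\rho(t)\to1$ and $a(t)\to M$ uniformly as $t\to\infty$. In particular $1\in\cR_2$, and some states have a positive lower bound. By Lemma~\ref{lem:backward}(4) and \eqref{eq:L}, $P_\cH(s,s+\tau)\to e^{-\tau M\cL}$ strongly as $s\to\infty$. Proposition~\ref{prop:invariance} shows that this self-adjoint semigroup preserves $\cR^\perp$. Hence $\Pi$ commutes with $G$, and it acts on $L^2$ as the orthogonal projection onto $\cR_2$, with kernel $\cR^\perp\cap L^2$.

Now let $q$ be any admissible input, and suppose that $\rho(t_0)\ge c>0$. Take $y\in\cR^\perp\cap L^2$, $\psi\in\cR_2$ and $t_0<s<t$. Put $y(\tau)=P_\cH(\tau,t)y$. By Proposition~\ref{prop:invariance} and \eqref{eq:formal},
\[
0=(y-y(s),\psi)=\int_s^t\!\!\int a(\tau)y(\tau)\psi\dd\mu\dd\tau.
\]
As $\tau\uparrow t$, the functions $y(\tau)$ stay bounded in $L^2$ by Lemma~\ref{lem:backward}(3), so they converge weakly to $y$. Also $a(\tau)\to a(t)$ boundedly in measure. Dividing by $t-s$ and letting $s\uparrow t$, we obtain $\int a(t)y\psi\dd\mu=0$. Thus $a(t)$ belongs to
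\[
\mathcal M=\{b\in L^\infty(X):b\cR_2\subset\cR_2\}.
\]

The set $\mathcal M$ is a unital algebra, closed under bounded convergence in measure. So it contains $\rho(t)=(a(t)/M)^{1/(M-1)}$ and, letting $t\downarrow t_0$, also $\rho(t_0)$. Therefore $\mathcal M$ contains every state with a positive lower bound. An arbitrary state $\rho(t)$ is the bounded limit of the states $\rho^\delta(t)\ge\delta\rho_0$ from the proof of Proposition~\ref{prop:invariance}, and $\rho_0$ may be chosen with a positive lower bound. So $\mathcal M$ contains all states, and hence all of $L^\infty(\cA)$. Since $1\in\cR_2$, it follows that $L^2(\cA)\subset\cR_2$.

For a constant admissible input, $h_q=\lim_{t\to\infty}\rho(t)^M$ is $\cA$-measurable. By linearity this holds for all $q\in L^\infty(\Gamma)$. Then \eqref{eq:integrated} gives $G\cR\subset L^2(\cA)$. The operator $G$ is injective and self-adjoint in $L^2$ and commutes with $\Pi$, so $G\cR_2$ is dense in $\cR_2$. Hence $\cR_2=L^2(\cA)$.
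\end{proof}

\subsection{Proof of Theorem~\ref{thm:factor}}

Suppose that the data agree, and let $\chi=\mathbf 1_{\Omega_1}-\mathbf 1_{\Omega_2}\in\cV$. For $v\in\Pi\cV=G\cR$, Lemma~\ref{lem:traces} gives
\[
\cE(\chi,v)=\int_\Gamma(v_1-v_2)\dd S=0.
\]
Since $\Pi$ is an orthogonal projection in $\cV$, we get $\Pi\chi=0$. By Proposition~\ref{prop:algebra}, this means that
\[
\int_\Omega F_1\dd\mu_1=\int_\Omega F_2\dd\mu_2\qquad\text{for all }F=(F_1,F_2)\in L^1(\cA).
\]
Let $\cA_j$ be the restriction of $\cA$ to $\Omega_j$. Applying the last identity to powers of $|F|$, we see that $F_1\mapsto F_2$ is a well defined unitary map of $L^2(\cA_1)$ onto $L^2(\cA_2)$, and an isomorphism of the algebras of bounded functions. The space $L^2(\cA)$ is invariant under $G$ and contains the $h_q$. So each $\cA_j$ is a factor, and this map is an isomorphism of factors.

Conversely, let $\cU$ be an isomorphism between factors $\cA_1$ and $\cA_2$. Let $u=\rho^M$ be a weak solution for the first medium, with input $q\in L^2((0,T)\times\Gamma)$. Take $\phi$ and $\mathcal F$ as in the proof of Proposition~\ref{prop:forward}, with $R\ge\sup\rho$. The closure of $L^2(\cA_1)$ in $\cH_1$ contains $q(t)$ for a.e. $t$. Solve the gradient flow of the restriction of $\mathcal F$ to this subspace, with forcing $q$ and initial value zero. The solution $\rho'$ satisfies $G_1(q-\dot\rho')=\phi(\rho')$, because $\phi(\rho')$ is $\cA_1$-measurable. So it solves the unrestricted equation, and $\rho'=\rho$ by uniqueness. We may therefore apply $\cU$ to \eqref{eq:integrated}. It follows that $\cU u$ is a weak solution for the second medium, with the same input and the same trace on $\Gamma$, and hence the same flux. By symmetry the two data sets coincide. \qed

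\section{Absence of proper factors}\label{sec:rigidity}

We return to a single medium and prove the following result.

\begin{thm}\label{thm:rigidity}
If $\gamma/(\det\gamma)^{1/n}$ is continuous on $\overline\Omega$, then the medium has no proper factor.
\end{thm}

Let $\cA$ be a factor and $E$ the conditional expectation with respect to $\cA$ and $\mu$. We call $\cA$-measurable functions \emph{basic}. The projection $E$ commutes with $G$, so it is an orthogonal projection in $\cV$. By \eqref{eq:hq},
\begin{equation}\label{eq:trace}
Ew=w\quad\text{on }\Gamma,\qquad w\in\cV.
\end{equation}
Consequently $E$ is also symmetric with respect to $\cE_0$.

\subsection{The fibers of a factor}

Put $\Q(v,w)=\epsilon^{-1}\gamma\nabla v\cdot\nabla w$ and $\D w=\Q(w,w)^{1/2}$. For $v,w,\varphi\in\cV\cap L^\infty$, the product rule gives
\begin{equation}\label{eq:carre}
2\int\varphi\,\Q(v,w)\dd\mu=\cE_0(\varphi v,w)+\cE_0(\varphi w,v)-\cE_0(\varphi,vw).
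\end{equation}

\begin{lem}\label{lem:gradient}
For $w\in\cV\cap L^\infty$ we have $\D(Ew)\le E(\D w)$ a.e.
\end{lem}

\begin{proof}
If two of the three functions in \eqref{eq:carre} are basic, then the right-hand side is unchanged when $E$ is applied to the third. Let $F=Ew$. Applying this observation to the triple $(F,F,\varphi)$, with $\varphi$ arbitrary, shows that $\D F$ is basic. Applying it to $(F,w,\varphi)$, with $\varphi$ basic, shows that $E\Q(F,w)=(\D F)^2$. Hence $(\D F)^2\le E(\D F\,\D w)=\D F\,E(\D w)$.
\end{proof}

Since $\Omega$ is a Lipschitz domain, it follows that $E$ maps Lipschitz functions to Lipschitz functions on $\overline\Omega$. For each $x\in\overline\Omega$ there is therefore a probability measure $\kappa_x$ on $\overline\Omega$ such that
\[
Ew(x)=\int w\dd\kappa_x
\]
for all Lipschitz $w$. By the monotone class theorem, the same formula holds a.e. for each bounded Borel function $w$. The \emph{fiber} of $x$ is the compact set $K_x=\operatorname{supp}\kappa_x$. By \eqref{eq:trace}, $K_x=\{x\}$ for $x\in\Gamma$.

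\begin{lem}\label{lem:fibers}
We have $x\in K_x$, and $\kappa_y=\kappa_x$ for all $y\in K_x$. The map $x\mapsto K_x$ is Lipschitz for the Hausdorff distance.
\end{lem}

\begin{proof}
If $F$ is basic and Lipschitz, then $\int(F-F(x))^2\dd\kappa_x=0$, so $F=F(x)$ on $K_x$. Taking $F=Ew$ gives $\kappa_y=\kappa_x$ for $y\in K_x$.

Let $w>0$ be Lipschitz and let $r>1$. By Lemma~\ref{lem:gradient} and H\"older's inequality,
\[
\D\bigl((Ew^r)^{1/r}\bigr)\le(Ew^r)^{1/r-1}E(w^{r-1}\D w)\le\|\D w\|_{L^\infty}.
\]
Letting $r\to\infty$, we see that $w^*(x)=\max_{K_x}w$ is basic and Lipschitz, with Lipschitz constant at most $C$ times that of $w$. Since $w^*$ is constant on $K_x$, we have $E(w-w^*)_+=0$. So $w\le w^*$ everywhere.

Now take $w=R-|\cdot-z|$ with $R$ large. We find that $x\mapsto\operatorname{dist}(z,K_x)$ is $C$-Lipschitz for every $z$, and that $\operatorname{dist}(z,K_x)\le|x-z|$. The first fact gives the Hausdorff estimate. The second, with $z=x$, gives $x\in K_x$.
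\end{proof}

Thus the fibers form a partition of $\overline\Omega$. Put
\[
d(x)=\operatorname{diam}K_x,\qquad O=\{x\in\overline\Omega:d(x)>0\}.
\]
If $O$ is empty, then $E$ is the identity. Assume from now on that $O\ne\emptyset$.

Choose an open ball $B_*$ centered on $\Gamma$ with $B_*\cap\pr\Omega\subset\Gamma$, and let $\widetilde\Omega=\Omega\cup B_*$. For $x\in B_*\setminus\overline\Omega$ set $K_x=\{x\}$ and $d(x)=0$. The set $\widetilde\Omega$ is open and connected, and it meets $O$. The open set $Z=\widetilde\Omega\setminus\overline O$ contains $B_*\setminus\overline\Omega$, so it is nonempty. Hence there is a point
\[
x_0\in\widetilde\Omega\cap\overline O\cap\overline Z,
\]
and $d(x_0)=0$.

Write $\gamma/\epsilon=\lambda^2\gamma_0$, where $\gamma_0=\gamma/(\det\gamma)^{1/n}$ and $\lambda$ is a Borel function on $\overline\Omega$ bounded between positive constants. We use linear coordinates in which $\gamma_0(x_0)=I$. Let $B_0=B(x_0,R_0)$ have closure in $\widetilde\Omega$. Then $O\cap B_0$ is an open subset of $\Omega$. There is $\ell\ge1$, independent of $R_0$, such that $x\mapsto K_x$ is $\ell$-Lipschitz on $B_0$. (A segment in $B_0$ can leave $\overline\Omega$ only through $\Gamma$.) In particular $d$ is $2\ell$-Lipschitz on $B_0$, and
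\begin{equation}\label{eq:comparable}
|y'-z|\le\ell\,|y-z|\qquad\text{if }y\in B_0,\ y'\in K_y,\ z\in Z\cap B_0.
\end{equation}
Set $c_0=(\inf\lambda/(\ell^2\sup\lambda))^n$, and fix $\eta>0$ so that
\[
\theta:=\frac{(1+\eta)^{2n}}{1+c_0}<1.
\]
By the continuity of $\gamma_0$, we may take $R_0$ so small that, for all $w$,
\begin{equation}\label{eq:conformal}
(1+\eta)^{-1}\lambda|\nabla w|\le\D w\le(1+\eta)\lambda|\nabla w|\qquad\text{a.e. in }\Omega\cap B_0.
\end{equation}

\subsection{A volume inequality}

Let $\Theta$ be either the identity or an inversion $\Theta(x)=(x-z)/|x-z|^2$ with $z\in Z\cap B_0$. Denote its conformal factor by $|\Theta'|$. Since $z\notin\overline O$, there is a Lipschitz map on $\overline\Omega$ that agrees with $\Theta$ near $\overline O$. Applying $E$ to it, we see that the barycenter map
\[
\Psi(x)=\int\Theta\dd\kappa_x,\qquad x\in\overline O,
\]
is the restriction of a Lipschitz map. It is constant on fibers.

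\begin{lem}\label{lem:volume}
\begin{enumerate}
\item If $W\subset O\cap B_0$ is open and is a union of fibers, then $|\Psi(W)|\le\theta\,|\Theta(W)|$.
\item If $B$ is an open ball with $\overline B\subset B_0$, then
\[
\Psi(B\cap O)\supset\Theta(B\cap O)\setminus\bigcup_{x\in\pr B\cap\overline O}\operatorname{conv}\Theta(K_x).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\omega=\lambda|\Theta'|$. Apply Lemma~\ref{lem:gradient} to $e\cdot\Theta$, for a countable dense set of unit vectors $e$, and use \eqref{eq:conformal}. For all $x\in W$ outside a null set $\mathcal N$, this bounds the operator norm of $D\Psi$:
\begin{equation}\label{eq:DPsi}
\lambda(x)|D\Psi(x)|\le(1+\eta)^2\int\omega\dd\kappa_x.
\end{equation}
By the area formula, for a.e. $y\in\Psi(W)$ the set $W\cap\Psi^{-1}(y)$ is finite, misses $\mathcal N$, and consists of points where $\det D\Psi\ne0$. This set contains a whole fiber $K$, and $K$ has at least two points because $K\subset O$. By \eqref{eq:DPsi},
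\[
\sum_{x\in K}\frac{|\Theta'(x)|^n}{|\det D\Psi(x)|}\ge(1+\eta)^{-2n}\sum_{x\in K}\left(\frac{\omega(x)}{\max_K\omega}\right)^n\ge\frac{1+c_0}{(1+\eta)^{2n}}=\frac1\theta.
\]
In the middle sum, one term equals $1$ and the others are at least $c_0$, by \eqref{eq:comparable}. Integrating in $y$ and using the area formula again, we get $|\Psi(W)|/\theta\le\int_W|\Theta'|^n\dd x=|\Theta(W)|$.

(2) Let $y$ belong to the set on the right. A boundary point $x$ of $B\cap O$ either lies in $\pr B\cap\overline O$ or has $K_x=\{x\}$. In the first case the segment from $\Theta(x)$ to $\Psi(x)$ lies in $\operatorname{conv}\Theta(K_x)$. In the second case $\Psi(x)=\Theta(x)\ne y$. So the linear homotopy from $\Theta$ to $\Psi$ avoids $y$ on $\pr(B\cap O)$, and $\deg(\Psi,B\cap O,y)=\deg(\Theta,B\cap O,y)=\pm1$.
\end{proof}

\begin{rem}
If $\gamma$ is scalar and $\Gamma=\pr\Omega$, the same two arguments apply to all of $O$, with $\Theta$ the identity. They give $|O|\le|\Psi(O)|\le\theta|O|$, which is already a contradiction. The localization below is needed for partial data and for variable conformal classes.
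\end{rem}

\subsection{Proof of Theorem~\ref{thm:rigidity}}

By Lemma~\ref{lem:fibers}, the union of the fibers that meet a relatively open subset of $\overline\Omega$ is relatively open.

\medskip\noindent\emph{Step 1: the fibers shrink quadratically at $x_0$.} Put $R=R_0/(4\ell)$. Take $z\in Z$ with $|z-x_0|<R/2$, and let $\Theta$ be the inversion with pole $z$. Let $B=B(z,R)$, and let $W$ be the union of the fibers that meet $B\cap O$. By \eqref{eq:comparable}, $W\subset O\cap B_0$. The same inequality shows that for $x\in\pr B$ the fiber $K_x$ has distance at least $R/\ell$ from $z$. Thus the ball $B'=\overline{B(0,\ell/R)}$ contains $\operatorname{conv}\Theta(K_x)$ for these $x$. It also contains $\Theta(W\setminus B)$. Lemma~\ref{lem:volume} now gives
\[
|\Theta(W)|-|B'|\le|\Psi(W)|\le\theta\,|\Theta(W)|.
\]
Here $|\Theta(W)|<\infty$, because $z\notin\overline O$. Therefore
\[
\int_{O\cap B(z,R)}|x-z|^{-2n}\dd x\le\frac{|B'|}{1-\theta}.
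\]
The bound does not depend on $z$. Letting $z\to x_0$, we get from Fatou's lemma that $|x-x_0|^{-2n}$ is integrable over $O\cap B(x_0,R/2)$.

For $x\in O$ close to $x_0$, the ball $B(x,d(x)/(2\ell))$ lies in $O$, and its radius is at most $|x-x_0|$. Integrating over this ball gives $d(x)^n\le C|x-x_0|^{2n}$. Hence
\begin{equation}\label{eq:quadratic}
d(x)\le C|x-x_0|^2\qquad\text{near }x_0.
\end{equation}

\medskip\noindent\emph{Step 2: choice of a point.} We use a standard doubling argument, as in \cite{PQS}. Let $k$ be a positive integer. By \eqref{eq:quadratic}, there is $\varrho<R_0$ such that $d\le\varrho/(32k)$ on $B(x_0,\varrho)$. Start from a point $y_0\in O\cap B(x_0,\varrho/2)$. Given $y_i$, choose if possible a point $y_{i+1}$ with
\[
|y_{i+1}-y_i|\le4k\,d(y_i),\qquad d(y_{i+1})>2d(y_i).
\]
By induction, $|y_{i+1}-y_0|\le8k\,d(y_i)\le\varrho/4$, so all these points stay in $B(x_0,3\varrho/4)$. The process stops because $d$ is bounded. We obtain a point $x_1$ and a number $r=d(x_1)>0$ such that
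\[
d\le2r\quad\text{on }\overline{B(x_1,4kr)},\qquad B(x_1,(4k+2)r)\subset B_0.
\]

\medskip\noindent\emph{Step 3: the contradiction.} Let $\Theta$ be the identity, and put $V(t)=|O\cap B(x_1,t)|$. For $2r<t\le4kr$, let $W$ be the union of the fibers that meet $O\cap B(x_1,t)$. Then $W\subset O\cap B(x_1,t+2r)$. By Lemma~\ref{lem:volume}(2), $\Psi(W)\supset O\cap B(x_1,t-2r)$. So Lemma~\ref{lem:volume}(1) gives
\[
V(t-2r)\le\theta\,V(t+2r).
\]
Use this for $t=3r,7r,\dots,(4k-1)r$. Since $O$ contains $B(x_1,r/(2\ell))$, we obtain
\[
(2\ell)^{-n}\le\frac{V(r)}{|B(x_1,r)|}\le\theta^k(4k+1)^n.
\]
This is false for large $k$. Hence $O$ is empty, and the factor is not proper. \qed

\section{The parabolic inverse problem}\label{sec:inverse}

\begin{proof}[Proof of Theorem~\ref{thm:aniso}]
By Theorem~\ref{thm:factor} the two media have isomorphic factors, and by Theorem~\ref{thm:rigidity} neither factor is proper. So we have an isomorphism $\cU$ of $L^2(\mu_1)$ onto $L^2(\mu_2)$. Define vector-valued functions $\Phi$ and $\Phi'$ by applying $\cU^{-1}$ and $\cU$, respectively, to the coordinate functions.

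The map $\cU^{-1}$ is multiplicative and preserves the $L^\infty$ norm. Hence $\cU^{-1}F=F\circ\Phi$ for polynomials $F$, and then for continuous $F$. It also preserves integrals, so $\Phi_*\mu_1=\mu_2$. The formula $\cU^{-1}F=F\circ\Phi$ therefore extends to all $F\in L^2(\mu_2)$. The analogous statements hold for $\cU$ and $\Phi'$. It follows that $\Phi'\circ\Phi$ and $\Phi\circ\Phi'$ are the identity a.e.

As noted after Definition~\ref{def:factor}, $\cU$ preserves $H^1(\Omega)$, traces on $\Gamma$, and $\cE_0$. By \eqref{eq:carre} it also preserves $\Q$. Applied to the coordinate functions, this gives $\Phi=\mathrm{id}$ on $\Gamma$ and
\begin{equation}\label{eq:metric}
\frac{D\Phi\,\gamma_1\,D\Phi^T}{\epsilon_1}=\frac{\gamma_2}{\epsilon_2}\circ\Phi\qquad\text{a.e.}
\end{equation}
In particular $\Phi$ is Lipschitz, and by symmetry so is $\Phi'$. Thus they are mutually inverse homeomorphisms of $\overline\Omega$. The relation $\Phi_*\mu_1=\mu_2$ is the first identity in \eqref{eq:gauge}, and the second follows from \eqref{eq:metric}.
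\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
For a scalar medium $\gamma/(\det\gamma)^{1/n}=I$, so Theorem~\ref{thm:aniso} applies. By \eqref{eq:gauge}, $D\Phi\,D\Phi^T$ is a multiple of the identity a.e. By invariance of domain, $\Phi(\Omega)=\Omega$.

Extend $\Phi$ by the identity to the domain $\widetilde\Omega=\Omega\cup B_*$ of Section~\ref{sec:rigidity}. The extension is a locally Lipschitz homeomorphism. It preserves orientation, since it is the identity on the nonempty open set $B_*\setminus\overline\Omega$. So it is $1$-quasiconformal. Such a map is holomorphic if $n=2$, and it is a M\"obius transformation if $n\ge3$, by the form of Liouville's theorem in \cite{Geh}. In both cases it is real analytic, and therefore it is the identity on all of $\widetilde\Omega$. Now \eqref{eq:gauge} gives $\epsilon_1=\epsilon_2$ and $\gamma_1=\gamma_2$ a.e.
\end{proof}

\begin{thebibliography}{99}

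\bibitem{Ar} W. Arendt, Does diffusion determine the body?, \emph{J. Reine Angew. Math.} 550 (2002).

\bibitem{AP} K. Astala and L. P\"aiv\"arinta, Calder\'on's inverse conductivity problem in the plane, \emph{Ann. of Math.} 163 (2006).

\bibitem{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, \emph{Arch. Rational Mech. Anal.} 50 (1973).

\bibitem{Bel} M. I. Belishev, The Calderon problem for two-dimensional manifolds by the BC-method, \emph{SIAM J. Math. Anal.} 35 (2003).

\bibitem{Bes} A. S. Besicovitch, On two problems of Loewner, \emph{J. London Math. Soc.} 27 (1952).

\bibitem{Br1} H. Brezis, Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations, in \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971.

\bibitem{Br2} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

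\bibitem{CK} B. Canuto and O. Kavian, Determining coefficients in a class of heat equations via boundary measurements, \emph{SIAM J. Math. Anal.} 32 (2001).

\bibitem{CR} P. Caro and K. M. Rogers, Global uniqueness for the Calder\'on problem with Lipschitz conductivities, \emph{Forum Math. Pi} 4 (2016).

\bibitem{CF} C. I. C\^arstea and A. Feizmohammadi, Two uniqueness results in the inverse boundary value problem for the weighted $p$-Laplace equation, arXiv:2405.04123.

\bibitem{CG} C. I. C\^arstea and T. Ghosh, Inverse boundary value problems for certain doubly nonlinear parabolic and elliptic equations, arXiv:2603.08297.

\bibitem{CGN} C. I. C\^arstea, T. Ghosh and G. Nakamura, An inverse boundary value problem for the inhomogeneous porous medium equation, \emph{SIAM J. Appl. Math.} 85 (2025).

\bibitem{CGU} C. I. C\^arstea, T. Ghosh and G. Uhlmann, An inverse problem for the porous medium equation with partial data and a possibly singular absorption term, \emph{SIAM J. Math. Anal.} 55 (2023).

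\bibitem{Geh} F. W. Gehring, Rings and quasiconformal mappings in space, \emph{Trans. Amer. Math. Soc.} 103 (1962).

\bibitem{Hab} B. Haberman, Uniqueness in Calder\'on's problem for conductivities with unbounded gradient, \emph{Comm. Math. Phys.} 340 (2015).

\bibitem{Is} V. Isakov, On uniqueness in inverse problems for semilinear parabolic equations, \emph{Arch. Rational Mech. Anal.} 124 (1993).

\bibitem{KKLM} A. Katchalov, Y. Kurylev, M. Lassas and N. Mandache, Equivalence of time-domain inverse problems and boundary spectral problems, \emph{Inverse Problems} 20 (2004).

\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, \emph{Invent. Math.} 212 (2018).

\bibitem{LLS} M. Lassas, T. Liimatainen and M. Salo, The Poisson embedding approach to the Calder\'on problem, \emph{Math. Ann.} 377 (2020).

\bibitem{Liu} M. Liu, Boundary measurements and unique continuation for scalar H\"older conductivities, arXiv:2612.10207.

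\bibitem{New} M. H. A. Newman, A theorem on periodic transformations of spaces, \emph{Quart. J. Math.} 2 (1931).

\bibitem{OAI1} OpenAI, Nonuniqueness for bounded measurable scalar conductivities in three dimensions, preprint, github.com/openai/math, 2026.

\bibitem{OAI2} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, github.com/openai/math, 2026.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007).

\bibitem{QXZZ} D. Qiu, X. Xu, Y. Zhao and T. Zhou, On an inverse boundary value problem for the weighted $p$-Laplace equation, arXiv:2612.07881.

\bibitem{RP} L. C. G. Rogers and J. W. Pitman, Markov functions, \emph{Ann. Probab.} 9 (1981).

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987).

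\bibitem{Vaz} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
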